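\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hull}{\overline{\operatorname{conv}}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\title{Convex Hull Membership in $SL_n/SO_n$ is EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a positive definite matrix is within $\epsilon$ of the geodesic convex hull of finitely many given matrices. With $\epsilon$ written in binary, the problem is EXPTIME-complete, even inside the unit ball of $SL_n/SO_n$. As an application, no deterministic algorithm minimizes the squared distance function over such a hull in time polynomial in the size of the data and $\log(\epsilon^{-1})$. This lower bound is unconditional and involves no oracle.
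\end{abstract}

\section{Overview}
\subsection{Introduction}

Geodesic convexity promises to enlarge the class of optimization problems that can be solved efficiently. Rusciano \cite{R} asked whether, on Hadamard manifolds such as $SL_n/SO_n$, convexity leads to running times polynomial in $\log(\epsilon^{-1})$. His centerpoint theorem gives such a bound on the number of subgradient queries. Criscitiello, Mart\'inez-Rubio and Boumal \cite{CMB} asked for a method that also does little work between queries, and Hu and Simchi-Levi \cite{HS} recently found one for all locally symmetric spaces.

These results take an oracle as given. In Euclidean space, cutting plane methods owe their reach to a second fact: oracles can be built for explicitly described convex sets. The basic example is the following classical result \cite{GLS}.

\begin{theorem}\label{thm:classic}
The distance from a rational point of $\R^n$ to the convex hull of finitely many rational points can be computed to accuracy $\epsilon$ in time polynomial in the size of the data and $\log(\epsilon^{-1})$.
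\end{theorem}

The same holds in hyperbolic space, where the Klein model turns geodesics into lines. We show that it is false in $SL_n/SO_n$, and identify the exact complexity. Section \ref{sec:defs} makes the statement precise.

\begin{theorem}\label{thm:main}
Weak membership in the convex hull of finitely many points of $SL_n/SO_n$ is EXPTIME-complete. Hardness holds even when all the points are within distance $1$ of the identity and are block diagonal with $2\times2$ blocks of determinant $1$, so that they lie in a product of hyperbolic planes.
\end{theorem}

Since $\mathrm{P}\neq\mathrm{EXPTIME}$ is a theorem, this gives a negative answer to the question of \cite{R} for feasible sets described by their vertices.

\begin{theorem}\label{thm:opt}
There is $c>0$ with the following property. Suppose a deterministic algorithm takes rational data $S$, $y$, $\epsilon$, where $S\cup\{y\}$ is a finite subset of the unit ball of $SL_n/SO_n$, and computes
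\[
\min\{\,d(x,y)^2 : x\in\hull(S)\,\}
\]
to accuracy $\epsilon$. Then it takes time at least $2^{N^c}$ on some input of bit length $N$, for infinitely many $N$. The same bound holds for deciding whether some convex $1$-Lipschitz function vanishes on $S$ and equals $\epsilon$ at $y$.
\end{theorem}

The second statement is an instance of the interpolation problem for convex functions discussed in \cite{CB}. Neither statement conflicts with \cite{HS}: what is hard is implementing the oracle. Note also that maximizing a convex function over $\hull(S)$ only requires evaluating it on $S$. So the Euclidean passage from optimization to separation \cite{GLS} has no efficient analogue here.

Riemannian convex hulls have long been regarded as difficult. Berger \cite[Note 6.1.3.1]{Be} conjectured that the hull of three points usually need not be closed, which Lytchak and Petrunin \cite{LP} confirmed for generic metrics. In singular spaces the closed hull of three points can even be noncompact \cite{Go}. The closest algorithmic work is that of Fletcher, Moeller, Phillips and Venkatasubramanian \cite{FMPV}. They noted that no finite representation of hulls of positive definite matrices was known, and computed a larger set cut out by horoballs. In the other direction, the set of weighted barycenters of $S$ is contained in the hull and can be recognized by a Euclidean projection \cite{GLLN}. We are not aware of a published hardness result for the hull itself on a manifold.

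\subsection{Definitions and Notation}\label{sec:defs}

We identify $SL_n/SO_n$ with the positive definite matrices of determinant $1$, with distance $d(x,y)=\|\log(x^{-1/2}yx^{-1/2})\|_F$. The standard facts that we use are listed in Appendix \ref{app}. In a Hadamard manifold, $x\#y$ denotes the midpoint of $x$ and $y$. The set $\conv(S)$ is obtained from $S$ by repeatedly adding geodesic segments, and $\hull(S)$ is its closure. Put
\[
S^{(0)}=S,\qquad S^{(k+1)}=\{x\#y : x,y\in S^{(k)}\}.
\]
These sets increase, and their union is dense in $\hull(S)$.

\begin{definition}
An instance of \textbf{weak membership} consists of a finite set $S$ and a point $y$ in $SL_n/SO_n$, with rational entries, and a rational $\epsilon>0$. All numbers are in binary, and $n$ is part of the input. The task is to distinguish $d(y,\hull(S))\le\epsilon$ from $d(y,\hull(S))\ge2\epsilon$.
\end{definition}

Hardness refers to polynomial-time many-one reductions. Ours passes through a control problem for martingales. Fix a Brownian motion $\beta$ with filtration $\F_t$. All random variables are bounded and measurable with respect to $\beta$. For a random variable $A$, write $A_t=\E[A\mid\F_t]$. This is a continuous martingale, and $A_0=\E A$. Define the trilinear form
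\[
T(A,B,C)=\E\int_0^\infty A_t\,d\qv{B,C}_t .
\]
It satisfies
\begin{gather}
|T(A,B,C)|\le2\|A\|_2\|B\|_\infty\|C\|_\infty, \label{eq:cont}\\
\E[AB^2]-A_0B_0^2=T(A,B,B)+2T(B,A,B), \label{eq:ito}
\end{gather}
and in \eqref{eq:cont} the $L^2$ norm may be placed on any one of the three arguments.

Let $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ at which $|\beta_t-\beta_{t_j}|=1$. The increments $\beta_{t_{j+1}}-\beta_{t_j}$ are independent fair \emph{signs}. A random variable is \emph{finite} if it is a function of finitely many signs. Its martingale is then an affine function of $\beta_t$ on each interval $[t_j,t_{j+1}]$. Writing $\Delta_jA=A_{t_{j+1}}-A_{t_j}$, we have for finite variables
\begin{equation}\label{eq:discrete}
T(A,B,C)=\E\sum_j A_{t_j}\,\Delta_jB\,\Delta_jC .
\end{equation}

\begin{definition}\label{def:control}
A \textbf{control instance} consists of a finite set $G$, functions $f,u_a,\ell_a:G\to\mathbb{Q}$ given by tables, rational numbers $\lambda_a,\bar u_a$, and a rational $\eta>0$. Here $a$ runs over a finite list. A \textbf{strategy} is a random element $\gamma$ of $G$. Writing $u_a$ for $u_a(\gamma)$, and so on, its cost is
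\[
\cost(\gamma)=\E f+\sum_a\lambda_a\,T(u_a,\ell_a,\ell_a).
\]
The strategy is \textbf{$\eta$-balanced} if $|\E u_a-\bar u_a|\le\eta$ and $|\E\ell_a|\le\eta$ for all $a$. The instance is \textbf{positive} if some finite $0$-balanced strategy costs at most $-0.9$. It is \textbf{negative} if every $\eta$-balanced strategy costs at least $-0.7$.
\end{definition}

In Section \ref{sec:hard}, $O(\cdot)$ hides a factor that is at most exponential in a polynomial of the input length, with a bound computable in polynomial time. The factor never depends on the strategy or on the small parameter being chosen. Hence a parameter that is ``small enough'' needs only polynomially many bits.

\subsection{Overview and Conclusion}

\begin{itemize}
\item Section \ref{sec:hard} proves hardness, by three reductions.
\item Section \ref{sec:upper} bounds the number of rounds of midpoints needed to approximate a hull, and completes the proofs of Theorems \ref{thm:main} and \ref{thm:opt}.
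\item Appendix \ref{app} collects the background.
\end{itemize}

Several ingredients come from elsewhere. Martingales are an established tool for convexity on manifolds \cite{EM}, and convex envelopes are known to be values of stochastic control problems \cite{O}. We also use the interactive proofs of Goldwasser, Kalai and Rothblum \cite{GKR}, multilinear certificates in the spirit of polyconvexity \cite{Ba}, and local distributions as in Sherali and Adams \cite{SA}.

The reduction uses a growing dimension, many points, and exponentially small $\epsilon$. We leave open the complexity for fixed $n$ or for three points, and whether exact membership is decidable.

\section{Hardness of Membership}\label{sec:hard}

Here is the idea. A point of $S^{(N)}$ is the root of a binary tree of midpoints. To first order, a random walk down the tree is a Euclidean martingale. Curvature adds a third-order correction, which is a cost of the form $T$. Such costs can force a martingale to move one coordinate at a time. A martingale of this kind can play out an exponentially long game, and multilinear functions certify that it cannot cheat. The game has exponentially many endpoints, which we finally replace by polynomially many.

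\subsection{Convex Hulls Solve Control Problems}

Let $A$ be a random real symmetric matrix depending on the first $N$ signs. Place the values of $\exp(A)$ at the leaves of the binary tree of depth $N$, and label every other node with the midpoint of its children. Let $\Phi(A)$ be the logarithm of the root. The next estimate is useful because it does not depend on $N$.

\begin{lemma}\label{lem:expansion}
If $\|A\|_{op}\le r\le1/4$ always, then
\[
\|\Phi(A)-\E A-\Phi_3(A)\|_{op}\le Cr^5,\qquad
\Phi_3(A):=-\frac1{12}\,\E\sum_j\big[[A_{t_j},\Delta_jA],\Delta_jA\big],
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We extend the midpoint to complex matrices by an integral formula, as in \cite{D}. The set
\[
\Omega=\{P:\|P-\tfrac54I\|_{op}<\tfrac34\}=\{P:P^*P-\tfrac54(P+P^*)+I\prec0\}
\]
is convex by its first description, and closed under inversion by its second. For positive definite $P,Q$,
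\[
P\#Q=\int_0^1\big((1-t)P^{-1}+tQ^{-1}\big)^{-1}\frac{dt}{\pi\sqrt{t(1-t)}},
\]
as one sees by diagonalizing $P$ and $Q$ by a congruence. The integral is against a probability measure, so it defines a holomorphic map $\Omega\times\Omega\to\Omega$.

Now $\exp(\zeta A)\in\Omega$ for complex $|\zeta|<1/(3r)$, and $\|\log P\|_{op}\le2$ on $\Omega$. Hence $\zeta\mapsto\Phi(\zeta A)$ is holomorphic and bounded by $2$ on that disc. It is odd, because inversion is an isometry. By Cauchy's estimates, the terms of degree at least $5$ contribute at most $Cr^5$ at $\zeta=1$.

To find the remaining terms, note that $e^\mu=e^{X-D}\#e^{X+D}$ solves $e^\mu e^{D-X}e^\mu=e^{X+D}$. The symmetric Baker--Campbell--Hausdorff formula
\[
\log(e^{P/2}e^Qe^{P/2})=P+Q-\tfrac1{24}[P,[P,Q]]-\tfrac1{12}[Q,[P,Q]]+\cdots
\]
gives $\mu=X-\frac1{12}[[X,D],D]+\cdots$. Induction on $N$ shows that the linear and cubic terms are $\E A$ and $\Phi_3(A)$.
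\end{proof}

Let $\mathsf Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\mathsf X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $[[\mathsf Z,\mathsf X],\mathsf X]=4\mathsf Z$ and $[[\mathsf Z,\mathsf X],\mathsf Z]=-4\mathsf X$. By \eqref{eq:discrete} and \eqref{eq:ito}, the $\mathsf Z$-coefficient of $\Phi_3(u\mathsf Z+\ell\mathsf X)$ is
\begin{equation}\label{eq:block}
-\tfrac13\big(T(u,\ell,\ell)-T(\ell,u,\ell)\big)
=-\tfrac12T(u,\ell,\ell)+\tfrac16\big(\E[u\ell^2]-u_0\ell_0^2\big).
\end{equation}

\begin{proposition}\label{prop:geometry}
Distinguishing positive from negative control instances reduces to weak membership, with points as described in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of block diagonal matrices with traceless symmetric $2\times2$ blocks, where there are two blocks $a,a'$ for each index $a$, and one last block. Let $z_a,z_{a'},z_*$ be the $\mathsf Z$-coefficients of these blocks, and define the functional
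\[
\nu=z_*+\sum_a2\lambda_a(z_{a'}-z_a).
\]
Let $v\in\mathcal V$ equal $\mathsf Z$ in the last block and zero elsewhere, so $\nu(v)=1$.

For $g\in G$, let $A_g$ have blocks $u_a(g)\mathsf Z+\ell_a(g)\mathsf X$ at $a$ and $u_a(g)\mathsf Z$ at $a'$, with last block zero. Define $\bar A$ in the same way from the values $\bar u_a$ and $0$. Put
\[
F_g=\Big(f(g)+\tfrac13\sum_a\lambda_au_a(g)\ell_a(g)^2\Big)v.
\]
Then $\nu(A_g)=\nu(\bar A)=0$. By \eqref{eq:block}, every finite strategy satisfies
\begin{equation}\label{eq:nu}
\nu\big(\E F_\gamma+\Phi_3(A_\gamma)\big)=\cost(\gamma)+\tfrac13\sum_a\lambda_a(\E u_a)(\E\ell_a)^2 .
\end{equation}

We thicken the hull in the directions that do not matter. Let $\mathcal E$ consist of $v$ and the matrices $\pm(b-\nu(b)v)$, where $b$ runs over the standard basis of $\mathcal V$. Then $\nu\ge0$ on $\mathcal E$, and the Euclidean hull of $\mathcal E$ contains every $D$ with $\nu(D)\ge0$ and $\|D\|_F\le1/O(1)$. For a small $s>0$, set
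\[
B_{g,e}=sA_g+s^2e+s^3F_g,\qquad S=\{\exp B_{g,e}:g\in G,\ e\in\mathcal E\},\qquad y=\exp(s\bar A-0.8\,s^3v).
\]
The entries of $\Phi_3$ are combinations of values of $T$. So Lemma \ref{lem:expansion} and \eqref{eq:cont} give, for any finite random pair $(\gamma,e)$,
\begin{equation}\label{eq:root}
\Phi(B_{\gamma,e})=s\,\E A_\gamma+s^2\,\E e+s^3\big(\E F_\gamma+\Phi_3(A_\gamma)\big)+O(s^4).
\end{equation}

Suppose the instance is positive, with witness $\gamma$. Then $\E A_\gamma=\bar A$. By \eqref{eq:nu}, the matrix $D=-0.8v-\E F_\gamma-\Phi_3(A_\gamma)$ has $\nu(D)\ge0$. For small $s$, we may therefore use further signs to choose $e$ with $\E e=sD+O(s^2)$. Then \eqref{eq:root} equals $\log y+O(s^4)$. Thus $d(y,\hull(S))\le C_1s^4$, with a computable $C_1=O(1)$.

Conversely, suppose $d(y,\hull(S))<10C_1s^4$. Then some finite pair $(\gamma,e)$ has $\Phi(B_{\gamma,e})=\log y+O(s^4)$. By \eqref{eq:root}, $\E A_\gamma=\bar A+O(s)$, so $\gamma$ is $\eta$-balanced when $s$ is small. Apply $\nu$ to \eqref{eq:root}. Using \eqref{eq:nu} and $\nu(\E e)\ge0$, we get $\cost(\gamma)\le-0.8+O(s)$. For small $s$, the instance is not negative.

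Take $\epsilon=2C_1s^4$, and move every point by at most $\epsilon/4$ to make its blocks rational with determinant $1$. This changes $d(y,\hull(S))$ by at most $\epsilon/2$. For small $s$, all the points lie in the unit ball.
\end{proof}

\subsection{A Hard Problem with Many Endpoints}

We start from the following result.

\begin{theorem}[Goldwasser--Kalai--Rothblum \cite{GKR}]\label{thm:gkr}
Every language in $\mathrm P$ has an interactive proof with perfect completeness and soundness error $1/2$, whose verifier uses public coins, logarithmic space and polynomial time.
\end{theorem}

Let $\mathcal L\in\mathrm{EXPTIME}$ and let $\omega$ be a word. Apply Theorem \ref{thm:gkr} to an exponentially padded version of $\mathcal L$. The verifier's configurations have length polynomial in $|\omega|$, and we may assume that it writes each coin into a fixed cell. This gives a game of the following form.

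The states are the strings $c\in\{0,1\}^q$, with $q$ polynomial in $|\omega|$, and play starts at $0$. Whether a state is accepting, and its list of at most two \emph{successors}, can be computed in polynomial time. A successor is a point of $\{0,\frac12,1\}^q$ with at most one coordinate equal to $\frac12$. In each move the player picks a successor, and a coordinate $\frac12$ is then replaced by a fair random bit. Plays from $0$ have at most $t_{\max}=2^{\mathrm{poly}(|\omega|)}$ moves.

Let $\val(c)$ be the optimal probability of reaching an accepting state from $c$, extended multilinearly to $\R^q$. Then $\val(c)\ge\val(c')\ge0$ for each successor $c'$ of $c$. Moreover $\val(0)=1$ if $\omega\in\mathcal L$, and $\val(0)\le1/2$ otherwise.

\begin{proposition}\label{prop:succinct}
From $\omega$ one can compute in polynomial time a satisfiable system of constraints on bits $w_1,\dots,w_{m-1}\in\{\pm1\}$, each involving at most four bits, together with a polynomial $f$ of degree at most $4$ and rationals $\lambda_{ijl}$ and $\eta_0>0$, such that the following holds. For a random solution $w$ of the system, put
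\[
J(w)=\E f(w)+\sum\lambda_{ijl}\,T(w_i,w_j,w_l).
\]
If $\omega\in\mathcal L$, some finite $w$ has $\E w=0$ and $J(w)\le-0.9$. If $\omega\notin\mathcal L$, every $w$ with $\max_i|\E w_i|\le\eta_0$ has $J(w)\ge-0.6$.
\end{proposition}

\begin{proof}
We first work with real coordinates, and encode them in bits at the end.

\medskip\noindent\emph{The cost.}
Let $k=2q+1$, let $\Lambda$ be the least power of two with $\Lambda\ge400k^2t_{\max}$, and put $R=8\Lambda$ and $H=(2R+1)^k$. Write points of $[-R,R]^k$ as $x=(x',x'',\phi)$, with two registers $x',x''\in\R^q$. Call $x'$ \emph{active} if $\phi=0$, and $x''$ active if $\phi=1$. Define a reward $\rho(x)$ by the first of these rules that applies.
\begin{itemize}
\item $\rho=1$ if the active register is an accepting state.
\item $\rho=0$ if the active register lies in $[0,1]^q$.
\item $\rho=0$ if $\phi=-\Lambda$ and $x''$ is a successor of the state $x'$, or if $\phi=\Lambda+1$ and $x'$ is a successor of the state $x''$.
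\item $\rho=-H$ in all other cases.
\end{itemize}
The function
\[
W(x)=(1-\phi)\val(x')+\phi\val(x'')
\]
is multilinear. On $[-R,R]^k$, it and its first and second partial derivatives are bounded by $H$. Also $\rho\le W$. For example, in the first case of the third rule, $W=\val(x')+\Lambda(\val(x')-\val(x''))\ge0$.

Besides $x=(x^1,\dots,x^k)$, we use a \emph{selector} $z\in[-R,R]$, and a \emph{companion} $Y^\xi$ for each of the linear forms $\xi\in\{z,\ x^j,\ z+x^j: 1\le j\le k\}$. For random values of these coordinates, define
\begin{align*}
Q_\xi&=\E\big[(Y^\xi)^2+\tfrac23\xi^4\big]-4T(\xi,\xi,Y^\xi),\\
P_j&=\tfrac12T\big(z,x^j,Y^{z+x^j}-Y^z-Y^{x^j}\big)-\tfrac12T(x^j,x^j,Y^z)-2j\,T(z,x^j,x^j)+j^2\,\E(x^j)^2,\\
J&=-\E\rho(x)+\Lambda_1\sum_jP_j+\Lambda_2\sum_\xi Q_\xi ,
\end{align*}
where $\Lambda_1=25k^3H^2R^2$ and $\Lambda_2=100(k\Lambda_1R^2)^2$.

To interpret these penalties, introduce
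\[
N^\xi=Y^\xi-Y^\xi_0-2\int_0^\infty\xi_t\,d\xi_t,\qquad
\mu=\max_\xi\|N^\xi\|_2,\qquad
\pi_j=\E\int_0^\infty(z_t-j)^2\,d\qv{x^j}_t .
\]
The It\^o isometry and the identity $\E\xi^4-\xi_0^4=6\,\E\int\xi_t^2\,d\qv{\xi}_t$ give
\begin{equation}\label{eq:Q}
Q_\xi=\|N^\xi\|_2^2+(Y_0^\xi)^2+\tfrac23\xi_0^4 .
\end{equation}
Next, substitute $dY^\xi=2\xi\,d\xi+dN^\xi$ into $P_j$. Apart from the terms involving $N$, its first two summands are
\[
\E\int\big(z^2\,d\qv{x^j}+zx^j\,d\qv{x^j,z}\big)\qquad\text{and}\qquad-\E\int zx^j\,d\qv{x^j,z}.
\]
By the Kunita--Watanabe inequality, the terms involving $N$ total at most $2R^2\mu$. Therefore
\begin{equation}\label{eq:P}
\big|P_j-\pi_j-j^2(x_0^j)^2\big|\le2R^2\mu .
\end{equation}
So a small penalty means that $x^j$ moves only while the selector equals $j$.

\medskip\noindent\emph{The lower bound.}
Let $j\ne l$. Since $|z_t-j|+|z_t-l|\ge1$, the Kunita--Watanabe inequality gives
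\[
\E\int|d\qv{x^j,x^l}|\le R\big(\sqrt{\pi_j}+\sqrt{\pi_l}\big).
\]
Because $W$ is multilinear, It\^o's formula for $W(x_t)$ has only mixed second derivatives. Hence
\[
\E\rho(x)\le\E W(x)\le W(x_0)+kHR\sum_j\sqrt{\pi_j}\le W(x_0)+\Lambda_1\sum_j\pi_j+0.01 .
\]
We also have $2k\Lambda_1R^2\mu\le\Lambda_2\mu^2+0.01$. Together with \eqref{eq:Q} and \eqref{eq:P}, this shows
\begin{equation}\label{eq:sound}
J\ge-W(x_0)-0.02 .
\end{equation}
If $\omega\notin\mathcal L$ and $x_0=\E x$ is small enough, then $W(x_0)\le0.51$, and so $J\ge-0.6$.

\medskip\noindent\emph{The winning strategy.}
Suppose $\omega\in\mathcal L$. Let $h\le1/2$ be a small power of $1/2$, and start all coordinates at $0$. In each step, one sign moves one of $x^1,\dots,x^k,z$ by $\pm h$. At the same time, each companion changes by $\Delta Y^\xi=2\xi\,\Delta\xi$, using the value of $\xi$ before the step.

To \emph{steer} a coordinate to a target in $[0,k]$, let it walk until it reaches the target or the barrier on the opposite side. The barriers are $-\Lambda$ and $\Lambda+1$. If a barrier is reached, the whole process stops. This has probability at most $2k/\Lambda$. Before moving $x^j$, we always steer $z$ to $j$.

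A move of the game is simulated as follows. Steer the inactive register, one coordinate at a time, to a successor of the active state that has value $1$. Steer $\phi$ to its other value in $\{0,1\}$. If the newly active register has a coordinate $\frac12$, let that coordinate walk until it reaches $0$ or $1$. Stop at an accepting state.

There are at most $2kt_{\max}$ steering operations, so we accept with probability at least $0.99$. Every stop at a barrier has reward at least $0$. Each step raises the expectation of $|x|^2+z^2$ by $h^2$, so the expected number of steps is at most $(k+1)(\Lambda+1)^2/h^2$. Cut the process off after $100H$ times this many steps. It is then finite, and $\E\rho(x)\ge0.97$.

By construction $\pi_j=0$. During the $i$th step, $dN^\xi_t=2(\xi_{t_i}-\xi_t)\,d\xi_t$ with $|\xi_{t_i}-\xi_t|\le h$, so $\mu\le4Rh$. By \eqref{eq:Q} and \eqref{eq:P}, $J\le-0.9$ for small enough $h$.

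\medskip\noindent\emph{Encoding in bits.}
In the winning strategy, each coordinate $X$ has mean $0$, is an integer multiple of a unit $g\in\{h,h^2\}$, and satisfies $|X|\le2^rg$ for a known, polynomially bounded $r$. For $x^j$ and $z$ we take $g=h$ and $2^rh=2\Lambda$. Represent the coordinate by the linear form
\[
X=g\sum_{i=0}^r2^ie_i,\qquad e_i=\tfrac12(\text{sum of four new bits}).
\]
For any values of the bits, $|x^j|,|z|\le R$. So \eqref{eq:sound} applies to every random assignment.

The winning strategy can be represented with unbiased bits. After it ends, use further signs to round $X/(2^ig)$ without bias to an adjacent integer $X^{(i)}$, where $X^{(0)}=X/g$. Put $e_i=X^{(i)}-2X^{(i+1)}$ for $i<r$, and $e_r=X^{(r)}$. These are integers of mean $0$ in $[-2,2]$, and they represent $X$. Write $2e_i$ as a sum of four bits, and apply a uniformly random cyclic shift to those bits. All probabilities here are dyadic, and the martingales of the coordinates are unchanged.

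Finally, take a polynomial-size Boolean circuit that computes $\rho$ from these bits. Add one mask bit, and for each node of the circuit add a bit storing its value times the mask. Correct evaluation is expressed by constraints on four bits, and $\rho$ becomes a quadratic polynomial. The winning strategy chooses the mask with a new sign, which makes all these bits unbiased. Expanding $J$ by trilinearity gives the required form.
\end{proof}

\subsection{Reducing the Number of Endpoints}

The system of Proposition \ref{prop:succinct} has exponentially many solutions, whereas a control instance must list $G$. We let an element of $G$ record only five bits. Penalties will then force a strategy to settle all the bits before it settles which five are recorded.

\begin{lemma}\label{lem:gate}
Suppose $u\in\{0,1\}$ and $u\ell=0$ almost surely. Then for every stopping time $\tau$,
\[
\E|u_\tau\ell_\tau|\le T(u,\ell,\ell)^{1/2}.
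\]
\end{lemma}

\begin{proof}
Since $u\ell=0$, we have $u_\tau\ell_\tau=-\E[\int_\tau^\infty d\qv{u,\ell}\mid\F_\tau]$. For $\delta>0$, the Kunita--Watanabe inequality gives
\[
\E|u_\tau\ell_\tau|\le\Big(\E\int\frac{d\qv u}{u_t+\delta}\Big)^{1/2}\Big(\E\int(u_t+\delta)\,d\qv\ell\Big)^{1/2}.
\]
By It\^o's formula for $(u_t+\delta)\log(u_t+\delta)$, the first expectation on the right tends to $-2u_0\log u_0\le1$ as $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:explicit}
From $\omega$ one can compute in polynomial time a control instance that is positive if $\omega\in\mathcal L$ and negative otherwise.
\end{proposition}

\begin{proof}
Start with the data of Proposition \ref{prop:succinct}. By polarization,
\[
J(w)=\E f(w)+\sum_a\lambda_aT(A_a,B_a,B_a),
\]
where $A_a$ and $B_a$ are linear forms that together involve at most three bits.

Add a new bit with index $m$, where $m\ge5$. A \emph{view} is a five-element subset of $\{1,\dots,m\}$ that contains $m$. Repeat views, treating copies as distinct, until their number $K$ is a power of two. Let $G$ be the set of pairs $(V,\alpha)$, where $V$ is a view and $\alpha\in\{\pm1\}^V$ violates no constraint contained in $V$. For a view $U$, put $p_U=K\,\one\{V=U\}$.

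\medskip\noindent\emph{The instance.}
Reduce the polynomial
\[
\tilde f=f-\tfrac13(K^2-1)\sum_a\lambda_aA_aB_a^2
\]
using $w_i^2=1$. Replace each monomial $\prod_{i\in I}w_i$ by $p_U\prod_{i\in I}\alpha_i$, for some view $U\supset I$. The result is the terminal cost on $G$. For each $a$, choose a view $U$ containing the bits of $A_a$ and $B_a$. Include the pair $(p_UA_a(\alpha),\,p_UB_a(\alpha))$, with weight $\lambda_a$ and $\bar u=0$.

We also include the following pairs, called \emph{gates}, all with one large weight $\Lambda_3$. Here $\sigma,\sigma'\in\{\pm1\}$.
\begin{enumerate}
\item[(i)] For each view $U$ and each $i\in U\setminus\{m\}$, with $\bar u=1/(2K)$,
\[
u=\one\{V=U,\ \alpha_i=-\sigma\},\qquad\ell=\one\{V=U,\ \alpha_i=\sigma\}\,\alpha_m .
\]
\item[(ii)] For views $U,U'$ and each $i\in U\cap U'$, with $\bar u=1/2$,
\[
u=\one\{\alpha_m=-\sigma\},\qquad\ell=\one\{\alpha_m=\sigma,\ \alpha_i=\sigma'\}\big(\one\{V=U\}-\one\{V=U'\}\big).
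\]
\end{enumerate}
Each gate has $u\ell=0$ and nonnegative cost.

The correction in $\tilde f$ comes from the following identity. If $A$ and $B$ are $\F_\tau$-measurable and $\E[p\mid\F_\tau]=1$, then
\begin{equation}\label{eq:stop}
T(pA,pB,pB)=T(A,B,B)+\tfrac13\E\big[AB^2(p^3-1)\big].
\end{equation}
Indeed, the martingale of $pA$ is $A_t$ before $\tau$ and $Ap_t$ after $\tau$. The same holds for $pB$, and $\E[p^3\mid\F_\tau]-1=3\,\E[\int_\tau^\infty p_t\,d\qv p_t\mid\F_\tau]$.

\medskip\noindent\emph{The case $\omega\in\mathcal L$.}
Generate the finite solution $w$ of Proposition \ref{prop:succinct}. Then choose $w_m$ with a new sign. Then choose $V$ uniformly with further signs, and let $\alpha=w|_V$. This strategy is finite and $0$-balanced.

In a gate of type (i), $\ell_t=0$ until $w_1,\dots,w_{m-1}$ are determined. From then on, one of $u_t$ and $\ell_t$ is identically zero. In a gate of type (ii), $\ell_t=0$ until $w_m$ is determined, and the same conclusion follows. So the gates cost nothing. By \eqref{eq:stop} and $\E p_U^3=K^2$, the total cost is $J(w)\le-0.9$.

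\medskip\noindent\emph{The case $\omega\notin\mathcal L$.}
Suppose an $\eta$-balanced strategy has cost below $-0.7$. By \eqref{eq:cont}, the terms other than the gates are $O(1)$. Given a small $\theta>0$, we can therefore choose $\Lambda_3=O(\theta^{-4})$ so that every gate has $T(u,\ell,\ell)\le\theta^4$. We take $\eta=\theta$.

Let $\tau$ be the first time at which $|\E[\alpha_m\mid\F_t]|=1/2$. It is finite, since this continuous martingale starts near $0$ and ends at $\pm1$. By Lemma \ref{lem:gate} and Markov's inequality, outside an exceptional event of probability $O(\theta)$ every gate has $|u_\tau\ell_\tau|\le\theta$. Work outside that event, and let $\mathbb P_\tau$ and $\E_\tau$ denote conditioning on $\F_\tau$.

The gates of type (ii) have $u_\tau\ge1/4$. Hence $\mathbb P_\tau(V=U,\alpha_m=\sigma,\alpha_i=\sigma')$ varies by at most $4\theta$ among the views $U$ containing $i$. Taking $i=m$ gives, for every $U$,
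\[
\Big|\mathbb P_\tau(V=U)-\frac1K\Big|\le8\theta,\qquad
\big|\E_\tau[\alpha_m\one\{V=U\}]\big|\ge\frac1{2K}-8\theta\ge\frac1{4K}.
\]
Fix $i\in U\setminus\{m\}$. The last expectation is the sum of the values $\ell_\tau$ of two gates of type (i). One of them has $|\ell_\tau|\ge1/(8K)$, and so it has $u_\tau\le8K\theta$. Thus, within the view $U$, one value of $\alpha_i$ has mass $O(\theta)$, and the other value $w_i$ has mass $1/K+O(\theta)$. By the gates of type (ii), $w_i$ does not depend on $U$.

For small $\theta$, it follows that each view has an element of $G$ agreeing with $w=(w_1,\dots,w_{m-1})$. Every constraint lies in a view, so $w$ is a solution. On the exceptional event, let $w$ be any fixed solution. Then $w$ is $\F_\tau$-measurable, and it agrees with $\alpha$ on $V\setminus\{m\}$ with probability $1-O(\theta)$.

Put $\tilde p_U=p_U-\E_\tau p_U+1$. For $I\subset U\setminus\{m\}$, the variables $p_U\prod_{i\in I}\alpha_i$ and $\tilde p_U\prod_{i\in I}w_i$ are within $O(\sqrt\theta)$ in $L^2$. Also $\E_\tau\tilde p_U=1$, and $\E_\tau\tilde p_U^3=K^2+O(\theta)$ outside the exceptional event. By \eqref{eq:cont} and \eqref{eq:stop}, the cost without the gates is $J(w)+O(\sqrt\theta)$. Finally, balance in the gates of type (i) gives $\E[p_U\alpha_i]=O(\theta)$, and hence $\E w_i=O(\sqrt\theta)$.

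For small $\theta$ we have found a random solution with $\max_i|\E w_i|\le\eta_0$ and $J(w)<-0.6$. This contradicts Proposition \ref{prop:succinct}.
\end{proof}

Propositions \ref{prop:geometry} and \ref{prop:explicit} together prove the hardness part of Theorem \ref{thm:main}.

\section{Upper Bound on Needed Midpoints}\label{sec:upper}

For an algorithm, we need a rate at which $S^{(k)}$ fills out the hull. We obtain one by cutting a tree of geodesics into short stages, and sampling within each stage as in Maurey's lemma \cite{Pi}. A related sampling result for barycenters appears in \cite{BBS}.

Say that a finitely supported random point $Y$ in a convex set $B$ \emph{spreads} $x\in B$ if $f(x)\le\E f(Y)$ for every convex $f:B\to\R$.

\begin{lemma}\label{lem:center}
Let $M$ be a Hadamard manifold with curvature at least $-1$. If $Y$ spreads $x$ in a convex set contained in the closed ball $\bar B(x,\delta)$, then $|\E\log_xY|\le\frac23\delta^3$.
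\end{lemma}

\begin{proof}
Assume $v=\E\log_xY$ is nonzero, and let $p=\exp_x(-\delta v/|v|)$. By Hessian comparison, $(1+\frac43\delta^2)\,d(x,\cdot)^2-d(p,\cdot)^2$ is convex on the ball. Since $\log_x$ is $1$-Lipschitz,
\[
\E\,d(p,Y)^2\ge\delta^2+2\delta|v|+\E\,d(x,Y)^2 .
\]
The spreading inequality now gives $-\delta^2\le\frac43\delta^4-\delta^2-2\delta|v|$.
\end{proof}

\begin{proposition}\label{prop:rounds}
Let $M$ be a Hadamard manifold with curvature at least $-1$. Let $S\subset\bar B(o,R)$ with $R\ge1$, and let $0<\epsilon\le1$. If $k\ge(CR/\epsilon)^8$, then every point of $\hull(S)$ is within $\epsilon$ of $S^{(k)}$. Here $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Put $\delta=\epsilon/(42R^2)$. Each $x\in\conv(S)\setminus S$ is spread in $\bar B(x,\delta)$ by a random point $Y(x)\in\conv(S)$ that always lies in $S$ or on the boundary sphere. To construct it, write $x$ as a point of a segment between two points generated earlier, and cut the segment at the sphere. Move to one of its two ends, with the probabilities given by the position of $x$. Repeat, with the same ball, until $S$ or the sphere is reached. For $x\in S$, put $Y(x)=x$.

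Consider the Markov chain $X_0=x$, $X_{j+1}=Y(X_j)$, and let $N$ be its hitting time of $S$. The function $\frac43d(o,\cdot)^2-d(p,\cdot)^2$ is convex on $\bar B(p,\delta)$ for every $p$. Hence
\[
\E\,d(X_j,X_{j+1})^2\le\tfrac43\,\E\big[d(o,X_{j+1})^2-d(o,X_j)^2\big].
\]
Every step before the last has length $\delta$, so $\E N\le1+\frac43R^2/\delta^2\le3R^2/\delta^2$.

Let $l=\lceil4\log_2(1/\delta)\rceil$. Take $2^l$ independent copies $Y_i$ of $Y(x)$, and let $z$ be the root of their midpoint tree. Their empirical distribution spreads $z$ in $\bar B(x,\delta)\subset\bar B(z,2\delta)$. The function $F=2^{-l-1}\sum_id(\cdot,Y_i)^2$ is $1$-strongly convex, with gradient $-2^{-l}\sum_i\log_pY_i$ at $p$. Applying Lemma \ref{lem:center} at both $x$ and $z$,
\[
\E\,d(x,z)\le\E|\nabla F(x)|+\E|\nabla F(z)|\le\big(\tfrac23\delta^3+2^{-l/2}\delta\big)+\tfrac{16}3\delta^3\le7\delta^3 .
\]

Write $e_j=d(\cdot,S^{(jl)})$. By convexity of the metric, $e_{j+1}(z)\le2^{-l}\sum_ie_j(Y_i)$. Therefore
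\[
e_{j+1}(x)\le7\delta^3\,\one\{x\notin S\}+\E\,e_j(Y(x)).
\]
Iterate this $j=\lceil24R^3/(\delta^2\epsilon)\rceil$ times. Markov's inequality gives
\[
e_j(x)\le7\delta^3\,\E N+2R\,\mathbb P(N>j)\le\tfrac12\epsilon+\tfrac14\epsilon .
\]
The bound passes to the closure of $\conv(S)$, and $jl\le(CR/\epsilon)^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to give an exponential-time algorithm. The input points lie within a polynomial distance $R\ge1$ of the identity, and we may assume $\epsilon\le1$, since otherwise it suffices to approximate the distance to accuracy $1/3$. Take the least $k$ allowed by Proposition \ref{prop:rounds} for accuracy $\epsilon/10$. It is at most exponential in a polynomial of the input length. Put $\eta=\epsilon/(10(k+1))$.

Work in the manifold of all positive definite matrices. Every point within distance $R+1$ of the identity can be rounded, with error at most $\eta$, to a fixed grid of matrices with polynomially many bits. Round $S$ to this grid. Then, $k$ times, replace the current set by the rounded midpoints of all its pairs. Each set has at most exponentially many elements, and each midpoint can be computed to the required accuracy in polynomial time.

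By convexity of the metric, the final set is within Hausdorff distance $(k+1)\eta$ of $S^{(k)}$. It is therefore within $\epsilon/5$ of $\hull(S)$. Computing its distance to $y$ with error at most $\epsilon/10$ solves the instance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Computing the minimum to accuracy $\epsilon^2$ solves weak membership at accuracy $\epsilon$. Next, a convex $1$-Lipschitz function that vanishes on $S$ and equals $2\epsilon$ at $y$ exists exactly when $d(y,\hull(S))\ge2\epsilon$. Indeed, such a function is nonpositive on the hull, and for the converse a multiple of the distance to the hull will do. So both problems are EXPTIME-hard.

By the time hierarchy theorem, some language in EXPTIME is not decidable in time $O(2^N)$. Its reductions to our problems produce inputs of length at most $N^a$ for some $a$ and all large $N$. Any $c<1/a$ then has the stated property.
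\end{proof}

\appendix
\section{Riemannian and Stochastic Background}\label{app}

The following facts hold on any Hadamard manifold \cite{BH,Pe}.
\begin{itemize}
\item The maps $\log_x$ are $1$-Lipschitz.
\item The metric is convex. In particular, $d(x\#y,x'\#y')\le\frac12d(x,x')+\frac12d(y,y')$.
\item The distance to a closed convex set is convex. Hence moving each point of $S$ by at most $\eta$ moves $\hull(S)$ by at most $\eta$ in Hausdorff distance.
\item The Hessian of $d(p,\cdot)^2$ is at least $2$. If the curvature is at least $-1$, then at distance $r$ from $p$ it is at most $2r\coth r\le2(1+r^2/3)$.
\end{itemize}

The positive definite matrices form a Hadamard manifold with curvature in $[-\frac12,0]$, and those of determinant $1$ form a totally geodesic submanifold. The midpoint $P\#Q$ is the positive definite solution of $XP^{-1}X=Q$. For symmetric $A,B$ we have $\|A-B\|_F\le d(e^A,e^B)$. If both have operator norm at most $1/2$, then also $d(e^A,e^B)\le2\|A-B\|_F$. See \cite{Bh}.

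For stochastic calculus we refer to \cite{RY}. Identity \eqref{eq:ito} is It\^o's formula for $A_tB_t^2$. For \eqref{eq:cont}, the Kunita--Watanabe inequality gives $|T(A,B,C)|\le\|A\|_\infty\|B\|_2\|C\|_2$, which covers the second and third arguments. For the first, write $T(A,B,C)=\E[A\qv{B,C}_\infty]$, and apply Cauchy--Schwarz together with
\[
\E\qv B_\infty^2=2\,\E\int\E[B^2-B_t^2\mid\F_t]\,d\qv B_t\le2\|B\|_\infty^4 .
\]
Formula \eqref{eq:discrete} holds because each interval $[t_j,t_{j+1}]$ has mean length $1$, and the Brownian increment on it is symmetric.

\end{document}
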